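# A short proof of the Kerr–Lewis indecomposability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerr and Lewis constructed a higher Abel–Jacobi invariant that vanishes on decomposable higher Chow cycles. They used it to show that certain exterior and Pontryagin products in the kernel of the regulator are strongly indecomposable. We give a short proof of these results in full generality. We lift one Hodge projector to absolute Hodge cohomology and apply it before multiplying. This makes the first factor of every decomposable term homologically trivial, so the product becomes an ordinary cup product. Both applications then follow from one retraction of Hodge structures.

## 1. Statements

### Notation

Let $k\subset\mathbb C$ be algebraically closed. Varieties are smooth, irreducible and quasi-projective over $k$. Chow groups and Betti cohomology have rational coefficients. For a mixed Hodge structure $H$, put
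$$\mathrm{Hg}^p(H)=\mathrm{Hom}_{\rm MHS}(\mathbb Q(-p),H),\qquad J^p(H)=\mathrm{Ext}^1_{\rm MHS}(\mathbb Q(-p),H).$$
If $H$ is pure, $F_h^cH$ is its largest Hodge substructure contained in $F^cH_{\mathbb C}$. Thus $F_h^c(H/F_h^cH)=0$. Also $F_h^cH=0$ in weight $<2c$, and $F_h^cH$ is the space of Hodge classes in weight $2c$.

Fix projective varieties $X,S$ and integers $p,m,r\ge0$. Put
$$K=k(S),\qquad n=2p-m-1.$$
The letter $U$ denotes a nonempty Zariski open subset of $S$.

For a field $L\supset k$, call a class in $CH^p(X_L,m)$ *decomposable* if it is a sum of products
$$W\cdot u,\qquad W\in CH^{p-j}(X_L,m-j),\quad u\in CH^j(\operatorname{Spec}L,j),\quad 1\le j\le m,$$
where $j$ may vary from term to term. Since $j=1$ is allowed, a class that is indecomposable in this sense is *strongly indecomposable* in the sense of [KL].

Let $Z\in CH^p_{\rm hom}(X\times S,m)$. Homological triviality is automatic for $m\ge1$. Write $Z_K$ for the generic fibre of $Z$, and
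$$a_s(Z)\in J^p\big(H^{n-s}(X)\otimes H^s(S)\big)$$
for the Künneth components of its Abel–Jacobi class $AJ(Z)$. Let $N\subset H^r(S)$ consist of the classes that vanish on some $U$, and set
$$P=H^r(S)/N,\qquad T_e=H^{n-r}(X)/F_h^{\,p-r-e}\quad(e=0,1).$$
The Kerr–Lewis invariants are
$$\rho_e(Z)=\text{the image of }a_r(Z)\text{ in }J^p(T_e\otimes P).$$

### The results

**Theorem 1.**

(a) If $a_r(Z)$ vanishes in $J^p(H^{n-r}(X)\otimes H^r(U))$ for some $U$, then $\rho_0(Z)=0$ and $\rho_1(Z)=0$. In particular, both invariants depend only on $Z_K$.

(b) If $Z_K$ is decomposable, then $\rho_1(Z)=0$.

Now let $Y$ be projective, $W\in CH^q_{\rm hom}(Y,m)$ and $H=H^{2q-m-1}(Y)$. Write $AJ^{(e)}(W)$ for the image of $AJ(W)$ in $J^q(H/F_h^{q-e})$, so that $AJ^{(0)}=AJ$.

As in [KL], $W$ is *regulator-indecomposable* if $m=0$ and $AJ(W)\neq0$, or if $m\ge1$ and $AJ^{(1)}(W)\ne0$. For $m=1$ this means that $AJ(W)$ survives dividing $H$ by its Hodge classes. For $m\ge2$ it just means $AJ(W)\ne0$.

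Put $t=p-q$ and let $\Gamma\in CH^{\dim Y+t}(Y\times X\times S)$ be a correspondence. Denote by
$$\beta:H\to H^{n-r}(X)\otimes H^r(S),\qquad \beta^{r,0}:H_{\mathbb C}\to H^{n-r}(X,\mathbb C)\otimes H^{r,0}(S)$$
the indicated components of $\Gamma_*$.

**Theorem 2.** Suppose $\beta^{r,0}$ is injective, and let $Z=\Gamma_*W$.

(a) For $e=0,1$, if $AJ^{(e)}(W)\ne0$ then $\rho_e(Z)\ne0$.

(b) Let $L\supset K$ be any field. If $AJ(W)\ne0$, then $Z_L\neq0$. If $W$ is regulator-indecomposable, then $Z_L$ is indecomposable.

**Corollary 3 (exterior products).** Let $Y'$ be projective. Let $V\in CH^t(Y'\times S)$ have a cohomology class with nonzero component in $H^{2t-r}(Y',\mathbb C)\otimes H^{r,0}(S)$. If $W$ is regulator-indecomposable, then $V_K\times W$ is indecomposable over every field $L\supset K$.

For the second application, let $A$ be an abelian variety of dimension $g$. For $1\le l\le r$, let $\alpha_l:(C_l,o_l)\to(A,0)$ be a morphism from a pointed projective curve such that $\alpha_l^*$ is injective on $H^{1,0}(A)$. Abel maps of a curve to its Jacobian are examples. Take $S=C_1\times\dots\times C_r$, and let $x_l\in A(K)$ be the point defined by $\alpha_l$.

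**Corollary 4 (Pontryagin products).** Let $W\in CH^p_{\rm hom}(A,m)$ and $r\le 2p-g-m-1$. Then
$$W(r)=W*([x_1]-[0])*\cdots*([x_r]-[0])$$
is the generic fibre of a class $Z\in CH^p_{\rm hom}(A\times S,m)$ with $a_s(Z)=0$ for all $s<r$. Both conclusions of Theorem 2 hold for $Z$.

### Previous results

Lewis [L] detected indecomposable cycles in the regulator kernel through the real regulator of a family. Collino and Fakhruddin [CF] applied his criterion to Pontryagin products in $CH^g(\mathrm{Jac}(C),1)$, under an irreducibility hypothesis on primitive cohomology. Rosenschon and Saito [RS] treated exterior products with divisors, and Kerr [K] treated exterior products of zero-cycles.

The strongest results of this kind that I know, and the only proofs I know in that generality, are Theorems 6.1–6.3 of Kerr and Lewis [KL]. These are the results singled out in the introduction of that paper. They are contained in Theorem 1 and Corollaries 3 and 4, as we check in §6. The explicit regulator formulas and the other theorems of [KL] are neither used nor reproved here.

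### What is new

The contribution is the proof. In a decomposition $Z_K=\sum W_\nu u_\nu$, the individual terms need not extend over $S$. Kerr and Lewis call this the principal difficulty. To handle it, they split the Hodge complexes of $X$ and of the generic point $\eta$ of $S$, and decompose the product map into Leray pieces. They then construct, in every degree, a complement to the ideal generated by symbols in $H^*(\eta)$, with a projection compatible with cup products. Finally they analyse the intersection of two images of Ext groups.

We apply a single operator coming from $X\times X$ to the equation $Z_K=\sum W_\nu u_\nu$. It makes each $W_\nu$ homologically trivial, whether or not $W_\nu$ extends. We need no splitting on the base, no complement to the ideal, and no filtration on cycles.

In [KL], the exterior product theorem is sketched by reference to [K], and the Pontryagin theorem has a separate proof with three lemmas, one of which uses regulator currents. Here both are instances of Theorem 2. At no extra cost, the conclusions hold over every overfield, for $V$ of any codimension with no filtration hypothesis, and on any abelian variety.

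Several ingredients are not new. The Hodge-type bound in Lemma 5 and the fact that symbols raise weights both occur in [KL], building on [RS]. Our lifted projector takes the place of the splitting of the Hodge complex of $X$ in [RS]. The type count in §4 adapts that of [KL, Lemma 6.7], and the contraction in §5 is dual to a computation in [CF]. We prove each of these steps below.

## 2. Standard facts

We use the following general facts, all independent of [KL].

**Hodge theory** [D]. Polarizable pure Hodge structures form a semisimple category. For smooth $U$, the mixed Hodge structure $H^s(U)$ has weights $\ge s$ and satisfies $F^{s+1}=0$. A nonzero holomorphic form on $S$ has nonzero cohomology class on every $U$. Thus $N$ is a Hodge substructure with $N^{r,0}=0$. Since $H^r(S)$ is finite-dimensional, its image in $H^r(U)$ is $P$ for all sufficiently small $U$.

**Absolute Hodge cohomology** [B], [J, §2]. For a variety $Y$, the groups
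$$H^a_{\mathcal H}(Y,b)=\mathrm{Hom}_{D^b\rm MHS}\big(\mathbb Q(-b),R\Gamma(Y)[a]\big)$$
fit into exact sequences
$$0\to J^b(H^{a-1}(Y))\to H^a_{\mathcal H}(Y,b)\xrightarrow{\,x\mapsto[x]\,}\mathrm{Hg}^b(H^a(Y))\to0.\tag{1}$$
They have products, pull-backs, and push-forwards along projections with projective fibre. The projection formula holds.

Pull-back, push-forward and multiplication by a fixed class $y$ are induced by morphisms in $D^b\mathrm{MHS}$. They therefore respect (1), and act on both outer terms through the usual maps on cohomology. For multiplication by $y$, that map is cup product with $[y]$. We suppress signs that depend only on degrees.

**The regulator** [H], [V]. There are maps
$$\mathrm{reg}:CH^p(Y,m)\to H^{2p-m}_{\mathcal H}(Y,p)$$
compatible with these three operations. When $[\mathrm{reg}\,Z]=0$, the class $AJ(Z)$ is $\mathrm{reg}\,Z$, viewed in the left term of (1).

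**Spreading out.** We have $CH^p(X_K,m)=\varinjlim_U CH^p(X\times U,m)$. Likewise, a relation among cycles over a field holds over a finitely generated subfield.

## 3. Proof of Theorem 1

**Lemma 5.** Let $T$ be a pure Hodge structure with $F_h^cT=0$. Let $M$ be a mixed Hodge structure with $F^{s+1}M_{\mathbb C}=0$, and let $b\ge c+s$. Then:

1. $\mathrm{Hg}^b(T\otimes M)=0$.
2. For every mixed Hodge substructure $M'\subset M$, the map $J^b(T\otimes M')\to J^b(T\otimes M)$ is injective.

*Proof.* An element of $\mathrm{Hg}^b(T\otimes M)$ is a morphism $M^\vee(-b)\to T$. Its source equals its own $F^{b-s}$, and $b-s\geq c$. So its image lies in $F^c_hT=0$.

The kernel in the second assertion is a quotient of $\mathrm{Hg}^b(T\otimes (M/M'))$, which vanishes by the first. ∎

**Proof of (a).** Shrink $U$ so that $P\subset H^r(U)$. By hypothesis, $\rho_0(Z)$ lies in the kernel of
$$J^p(T_0\otimes P)\to J^p(T_0\otimes H^r(U)).$$
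This map is injective by Lemma 5 with $c=p-r$ and $s=r$. So $\rho_0(Z)=0$, and its image $\rho_1(Z)$ is zero too. ∎

**Proof of (b).** Put $T=T_1$. Choose $U$ so small that $P\subset H^r(U)$ and
$$Z|_{X\times U}=\sum_\nu W_\nu\cdot u_\nu,\tag{2}$$
with $W_\nu\in CH^{p-j_\nu}(X\times U,m-j_\nu)$, $u_\nu\in CH^{j_\nu}(U,j_\nu)$ and $j_\nu\ge1$.

*Step 1: lift the projector.* By semisimplicity, identify the quotient $T$ with a direct summand of $H^{n-r}(X)$. Let $d=\dim X$. By Künneth and Poincaré duality, the projector of $H^*(X)$ onto $T$ is given by a class in $\mathrm{Hg}^d(H^{2d}(X\times X))$. By (1), this class lifts to some $\pi\in H^{2d}_{\mathcal H}(X\times X,d)$. We do not need it to be algebraic.

Using the projections from $X\times X\times U$, define an operator on $H^*_{\mathcal H}(X\times U,*)$ by
$$\Pi(x)=\mathrm{pr}_{23*}\big(\mathrm{pr}_{12}^*\pi\cdot \mathrm{pr}_{13}^*x\big).$$
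It preserves bidegrees. On both outer terms of (1), it acts by projection onto $T\otimes H^*(U)$. By the projection formula, $\Pi(x\cdot y)=\Pi(x)\cdot y$ whenever $y$ comes from $U$.

*Step 2: apply it to (2).* Put $w_\nu=\Pi(\mathrm{reg}\,W_\nu)$, and write $j=j_\nu$. This class has degree $2p-m-j=n+1-j$, so
$$[w_\nu]\in \mathrm{Hg}^{p-j}\big(T\otimes H^{r+1-j}(U)\big).$$
That group is zero by Lemma 5, because
$$p-j=(p-r-1)+(r+1-j).$$
Hence $w_\nu$ lies in the left term $J^{p-j}(H^{n-j}(X\times U))$ of (1). On that term, multiplication by $\mathrm{reg}\,u_\nu$ is induced by cup product with
$$\theta_\nu=[\mathrm{reg}\,u_\nu]\in\mathrm{Hg}^j(H^j(U)).$$
So (2) gives
$$\Pi\big(AJ(Z)|_{X\times U}\big)=\sum_\nu w_\nu\cup\theta_\nu\qquad\text{in }J^p(H^n(X\times U)).\tag{3}$$

*Step 3: compare weights.* Let $I\subset H^r(U)$ be the sum of the images of the morphisms
$$\cup\,\theta_\nu:H^{r-j_\nu}(U)(-j_\nu)\to H^r(U).$$
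Their sources have weights $\ge r+j_\nu>r$, whereas $P$ is pure of weight $r$. Hence $P\cap I=0$. By Lemma 5, the map
$$J^p(T\otimes P)\longrightarrow J^p\big(T\otimes (H^r(U)/I)\big)\tag{4}$$
is injective.

Push (3) forward along the projection $H^n(X\times U)\to T\otimes(H^r(U)/I)$. This projection kills every multiple of every $\theta_\nu$, so the right side becomes zero. The left side becomes the image of $\rho_1(Z)$ under (4). Therefore $\rho_1(Z)=0$. ∎

## 4. Proof of Theorem 2

**(a)** Let $\bar\beta:H\to T_e\otimes P$ be induced by $\beta$. It is a morphism of Hodge structures of type $(t,t)$. By §2, $Z$ is homologically trivial and
$$\rho_e(Z)=\bar\beta(AJ(W)).$$

We claim that $G=\ker\bar\beta$ lies in $F_h^{q-e}H$. Let $0\ne\xi\in G^{a,b}$. Then $\beta(\xi)$ lies in the complexification of
$$F_h^{p-r-e}H^{n-r}(X)\otimes H^r(S)\;+\;H^{n-r}(X)\otimes N.$$
Since $N^{r,0}=0$, it follows that
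$$\beta^{r,0}(\xi)\in F^{p-r-e}H^{n-r}(X,\mathbb C)\otimes H^{r,0}(S).$$
On the other hand, $\beta^{r,0}(\xi)$ is a nonzero element of $H^{a+t-r,\,b+t}(X)\otimes H^{r,0}(S)$. Thus $a+t-r\ge p-r-e$, that is, $a\ge q-e$. This proves the claim.

By semisimplicity, the image of $\bar\beta$ is a direct summand of $T_e\otimes P$. By the claim, there is therefore a morphism
$$\sigma:T_e\otimes P\to H/F_h^{q-e}$$
of type $(-t,-t)$ such that $\sigma\bar\beta$ is the quotient map. Then $\sigma(\rho_e(Z))=AJ^{(e)}(W)$, which proves (a).

**(b)** For $L=K$, combine (a) with Theorem 1.

In general we may assume that $L$ is finitely generated over $K$. By resolution of singularities, $L=k(S')$ for a projective variety $S'$ with a dominant morphism $S'\to S$. Pull-back of holomorphic $r$-forms along this morphism is injective. So the pull-back of $\Gamma$ to $Y\times X\times S'$ again satisfies the hypothesis, and the case already proved applies to it. ∎

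## 5. The two applications

**Proof of Corollary 3.** Take $X=Y'\times Y$ and $\Gamma=V\times\Delta_Y$, so that $\Gamma_*W=V\times W$. Let $v\ne0$ be the given component of the class of $V$. After reordering factors, $\beta^{r,0}(\xi)=\pm v\otimes\xi$. This map is injective, so Theorem 2 applies. ∎

**Proof of Corollary 4.** For $E\subset\{1,\dots,r\}$, define
$$\mu_E:A\times S\to A,\qquad \mu_E(x,c)=x-\sum_{l\in E}\alpha_l(c_l).$$
Take $X=Y=A$, and let $\Gamma$ be the signed sum of transposed graphs for which
$$\Gamma_*=\sum_E(-1)^{r-|E|}\mu_E^*.$$
Pontryagin product with a point is translation, so $Z=\Gamma_*W$ has generic fibre $W(r)$.

The restriction of $Z$ to $\{c_l=o_l\}$ is zero, since for $l\notin E$ the terms $E$ and $E\cup\{l\}$ cancel there. Hence every Künneth component of $AJ(Z)$ of degree $0$ on some $C_l$ vanishes. In particular, $a_s(Z)=0$ for $s<r$.

It remains to show that $\beta^{r,0}$ is injective. Represent $\xi\in H^n(A,\mathbb C)$ by a translation-invariant form. Since $H^{r,0}(S)=\bigotimes_lH^{1,0}(C_l)$, only $E=\{1,\dots,r\}$ contributes to $\beta^{r,0}(\xi)$. Its contribution is the part of $\mu_E^*\xi$ of type $(1,0)$ on every $C_l$. This is a holomorphic $r$-form on $S$ with values in invariant forms on $A$. Its value on tangent vectors $\tau_l\in T^{1,0}_{c_l}C_l$ is the contraction
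$$\pm\,\iota_{v_1}\cdots\iota_{v_r}\xi,\qquad v_l=d\alpha_l(\tau_l).$$

For each $l$, the vectors $v_l$ span $T_0^{1,0}A$ as $(c_l,\tau_l)$ varies, because $\alpha_l^*$ is injective on $H^{1,0}(A)$. So if $\beta^{r,0}(\xi)=0$, then contraction with any $r$ vectors of type $(1,0)$ kills $\xi$.

Now expand $\xi$ in monomials in $dz_1,\dots,dz_g,d\bar z_1,\dots,d\bar z_g$. Each monomial has at least $n-g\ge r$ holomorphic factors. If $\xi\ne0$, choose a monomial that occurs, choose $r$ of its holomorphic factors, and contract with the corresponding coordinate vectors. Distinct monomials containing these factors give distinct monomials, and all others give zero. So this contraction of $\xi$ is nonzero.

Hence $\beta^{r,0}$ is injective, and Theorem 2 applies. ∎

Both constructions give cycles in the regulator kernel. If the fibres of $V$ are homologically trivial, then $AJ(V_z\times W)=[V_z]\times AJ(W)=0$ for every $z\in S(\mathbb C)$. In Corollary 4 with $r\ge1$, we have $AJ(Z_z)=a_0(Z)=0$.

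## 6. Comparison with the statements of Kerr and Lewis

This section only translates notation. The group $\underline{CH}^p(X_K,m)$ of [KL] is the image of $CH^p(X\times S,m)$, and their $\underline{H}^r(\eta_S)$ is our $P$.

Their filtration $\mathcal L^\bullet$ is the pull-back of the Leray filtration on $\varinjlim_U H_{\mathcal H}^{2p-m}(X\times U,p)$. On the left term of (1), this filtration places the Künneth summand $H^{n-s}(X)\otimes H^s(U)$ in degree $s+1$. So for homologically trivial $Z$, we have $Z_K\in\mathcal L^{r+1}$ exactly when every $a_s(Z)$ with $s<r$ vanishes on some $U$. In that case their $AJ_r(Z_K)$ is the image of $a_r(Z)$ in the limit over $U$.

**Theorem 6.1 of [KL].** Put $i=r+1$. Part (i) says that, for $1\le j\le m\le i\le p$, the invariant $\rho_1$ defines a map
$$\mathcal L^i\underline{CH}^p(X_K,m)\to J^p\Big(\frac{H^{2p-m-i}(X)}{F_h^{p-i}}\otimes\underline H^{i-1}(\eta_S)\Big)$$
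that vanishes on sums of products with $CH^j(\operatorname{Spec}K,j)$. This is Theorem 1.

Part (ii) says that $\rho_0$ may be used instead if $j>m$ or $m>i$. If $j>m$, there are no such products, and Theorem 1(a) suffices. If $m>i$, then $2p-m-i<2(p-i)$, so $T_0=T_1=H^{2p-m-i}(X)$ and $\rho_0=\rho_1$. The remaining cases are vacuous: for $j=0$ every class is a product, and for $i>p$ the targets are zero.

**Theorem 6.2 of [KL].** This is the case $t=\dim Y'$, $L=K$ of Corollary 3. Indeed, for a family of zero-cycles the component $v$ lies in
$$H^{t-r,t}(Y')\otimes H^{r,0}(S)=\mathrm{Hom}\big(H^{r,0}(Y'),H^{r,0}(S)\big),$$
and it is the induced map on holomorphic $r$-forms. Kerr and Lewis assume that this map is nonzero. Their further hypotheses $V_K\in\mathcal L^r$ and $\dim S=r$ are not needed.

**Theorem 6.3 of [KL].** In Corollary 4, take $A=\mathrm{Jac}(C)$, $C_l=C$ and $\alpha_l(c)=[c-o_l]$. The vanishing of $a_s(Z)$ for $s<r$ gives $W(r)\in\mathcal L^{r+1}$.

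If $AJ(W)\ne0$, then $\rho_0(Z)\ne0$. By Theorem 1(a), $AJ_r(W(r))\ne0$, so $W(r)$ is nonzero in $\mathrm{Gr}^{r+1}_{\mathcal L}$. This is their part (a), including the case $m=0$.

If $m\ge1$ and $W$ is regulator-indecomposable, then $\rho_1(Z)\ne0$. By Theorem 1, $\rho_1$ is a homomorphism on $\underline{CH}^p(A_K,m)$ that kills both $\mathcal L^{r+2}$ and the decomposable classes. So $W(r)$ is nonzero in $\mathrm{Gr}_{\mathcal L}^{r+1}\underline{CH}^p(A_K,m)$ modulo decomposables. This is their part (b).
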